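\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exmp}{Example}
\newtheorem{defn}{Definition}

\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Ends and asymptotic spanning trees in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgakopoulos asked whether every finitely generated Cayley graph has an asymptotic spanning tree. The answer is negative: for a group with more than one end such trees exist if and only if the group is virtually free. We prove that connectedness is the only obstacle, since every infinite Cayley graph has an asymptotic spanning forest all of whose components are infinite. We join these components to a tree in all one-ended groups that are hyperbolic or have trivial Floyd boundaries. In particular the answer is positive for amenable groups. We also answer a second question of Georgakopoulos, on graphs whose cycle space is generated by short cycles.
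\end{abstract}

\maketitle

\section{Introduction}

A spanning tree reaches every vertex of a graph, but it may keep very little of the geometry: two neighbours can be joined in the tree by a path that travels arbitrarily far. Several ways of asking for more have been studied. Halin \cite{halin} considered spanning trees that represent the ends of the graph faithfully, and Seward \cite{seward} determined which finitely generated groups have a Cayley graph with a regular spanning tree of given degree.

Georgakopoulos \cite{georg} recently proposed a notion that belongs to coarse geometry. A subtree $T$ of a connected graph $X$ is \emph{$R$-dense} if every vertex of $X$ has distance at most $R$ from $T$. It is \emph{$(d,D)$-injective} if any two of its vertices at distance at most $d$ are joined in $T$ by a path of diameter at most $D$. Distances and diameters are always taken in $X$. The graph has an \emph{asymptotic spanning tree} if for every $d$ there are $D$ and $R$ such that it contains an $R$-dense $(d,D)$-injective subtree. For a sequence of graphs, $D$ and $R$ must be the same for all members. Problem 1.15 of \cite{georg} asks whether every finitely generated Cayley graph has an asymptotic spanning tree.

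The answer depends on the ends of the group. If there is more than one, a dense tree has to pass through every translate of a finite cut, and this forces the group to be virtually free (Theorem 1). The resulting counterexamples, such as $\mathbb Z^2*\mathbb Z$, are elementary. Most of this article is concerned with what remains true.

Without the requirement of connectedness no obstruction is left. For every $d$, every infinite Cayley graph contains a dense family of infinite $(d,D)$-injective trees which are pairwise more than $d$ apart (Theorem 2 and Corollary 1). For groups of superpolynomial growth we scatter random centres and join nearby ones by many short paths. We then select a forest of paths that stay away from each other. The selection rests on a special case of a theorem of Aharoni and Berger \cite{ab}, which we prove by the exchange method of Haxell \cite{haxell}.

To join the components we need paths that avoid a given finite set and do not return to their own vicinity after a long excursion. We find them from the metrics of Floyd \cite{floyd} when the Floyd boundaries are trivial. For hyperbolic groups we find them from the quasi-arcs used by Bonk and Kleiner \cite{bk}. This gives asymptotic spanning trees in both cases (Theorem 3 and Corollary 2). We do not know whether they exist in every one-ended group.

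In Section 7 we answer both parts of Problem 1.14 of \cite{georg} in the negative. The following table collects the results on infinite groups.

\medskip
\begin{center}
\begin{tabular}{lcc}
group & forest & tree\\ \hline
virtually free & yes & yes\\
more than one end, not virtually free & yes & no\\
one end, trivial Floyd boundaries & yes & yes\\
one end, hyperbolic & yes & yes\\
one end, all other cases & yes & not decided
\end{tabular}
\end{center}

\section{Groups with more than one end}

Up to Section 6, $G$ is an infinite group and $X$ is its Cayley graph with respect to an arbitrary finite generating set. The group acts on $X$ from the left. We write $k$ for the degree of $X$, $B(x,r)$ for the closed ball of radius $r$ around $x$, and $|x|=\dist(1,x)$ for the \emph{level} of $x$. A set of vertices is \emph{connected} if it induces a connected subgraph, and \emph{dense} if it is $R$-dense for some $R$. The parameters $d$ and $w$ are positive integers.

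By the theorems of Stallings and Dunwoody, $X$ is quasi-isometric to a tree if and only if $G$ is virtually free, see \cite{antolin}.

\begin{lem}
If $X$ has more than one end and has an asymptotic spanning tree, then $G$ is virtually free.
\end{lem}

\begin{exmp}
In the standard Cayley graph of $\mathbb Z^2*\mathbb Z$ every vertex separates two infinite sets. Hence every dense subtree is spanning, and the following proof with $a=0$ shows that none of them is $(1,D)$-injective.
\end{exmp}

\begin{proof}[Proof of Lemma 1]
Choose $a$ such that the complement of $B(1,a)$ has two infinite components. A dense subtree meets both of them and therefore meets $B(1,a)$. The same applies to every ball of radius $a$, so every dense subtree is $a$-dense.

Let $T$ be dense and $(2a+1,D)$-injective, and let $x_0,\dots,x_n$ be a geodesic of $X$ with both endpoints in $T$. Choose $t_i\in T\cap B(x_i,a)$ with $t_0=x_0$ and $t_n=x_n$. The path in $T$ from $t_i$ to $t_{i+1}$ has diameter at most $D$, so it has at most $|B(1,D)|$ vertices. Thus $x_0$ and $x_n$ have distance at most $n|B(1,D)|$ in $T$, and the inclusion of $T$ into $X$ is a quasi-isometry.
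\end{proof}

For the converse we cut $X$ along spheres, a standard device for graphs that are quasi-isometric to trees, cf.\ \cite{km}.

\begin{lem}
If $G$ is virtually free, then $X$ has a spanning tree which, for some constant $D_0$, is $(d,dD_0)$-injective for every $d$.
\end{lem}

\begin{proof}
Since $X$ is quasi-isometric to a tree, there is an integer $a$ such that every path between the endpoints of a geodesic passes within distance $a$ of each vertex of that geodesic, cf.\ \cite{manning}. Put $c=4a+2$. We claim:
\begin{equation}\label{radial}
\parbox{0.8\textwidth}{two vertices $x,y$ of level $n$ that are joined by a path of levels at least $n$ have distance at most $c$.}
\end{equation}
This is clear for $n\le a$. Otherwise let $x'$ be the vertex of level $n-a-1$ on a geodesic from $1$ to $x$. A geodesic from $1$ to $y$, followed by the given path, passes within distance $a$ of $x'$. This can only happen on the geodesic, at a level of at least $n-2a-1$. Hence $\dist(x,y)\le(a+1)+a+(2a+1)=c$.

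Let $q=2c+1$, and let $\Sigma_i$ be the set of vertices whose level differs from $iq$ by at most $c$. These sets are disjoint. Choose a spanning tree in every component of every $\Sigma_i$ and extend their union to a spanning tree $T$ of $X$. By \eqref{radial}, two vertices of level $iq$ that are joined by a path of levels at least $iq$ lie in one component of $\Sigma_i$. So the path between them in $T$ lies in $\Sigma_i$.

Let $x,y$ be adjacent, say with levels in $[iq,(i+1)q]$, and let $\pi$ be the path between them in $T$. If $\pi$ goes below level $iq$, then its first and last vertices of level $iq$ are joined through the edge $xy$ by a path of levels at least $iq$. So the part of $\pi$ between them lies in $\Sigma_i$. Likewise every maximal subpath of $\pi$ of levels at least $(i+1)q$ lies in $\Sigma_{i+1}$. The levels on $\pi$ therefore differ by at most $q+2c$. Descending from two vertices of $\pi$ to the lowest level of $\pi$ and applying \eqref{radial}, we see that $\pi$ has diameter at most $D_0=2(q+2c)+c$. For vertices at distance at most $d$, the path in $T$ is contained in a concatenation of at most $d$ such paths.
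\end{proof}

\begin{thm}
A Cayley graph of a finitely generated group with more than one end has an asymptotic spanning tree if and only if the group is virtually free.
\end{thm}

\begin{proof}
Combine Lemma 1 and Lemma 2.
\end{proof}

\section{Models of forests}

We shall build trees from bounded pieces whose inner structure does not matter. The following definition is a variant of the fat minors of \cite{gp}.

\begin{defn}
A \emph{$w$-model} of a graph $F$ is a family $(P_t)_{t\in V(F)}$ of non-empty connected sets of vertices of $X$, called \emph{pieces}, such that
\begin{enumerate}
\item[(M1)] the pieces have uniformly bounded diameter and their union is dense,
\item[(M2)] $P_s\cap P_t\ne\emptyset$ if $s$ and $t$ are adjacent,
\item[(M3)] $\dist(P_s,P_t)>w$ if $s$ and $t$ are distinct and not adjacent.
\end{enumerate}
\end{defn}

We call the vertices of $F$ \emph{nodes}. If $F$ is a forest, a vertex of $X$ lies in at most two pieces. So $F$ is locally finite, and the pieces of an infinite component cover an infinite set.

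\begin{lem}
Suppose that a forest $F$ without isolated nodes has a $d$-model with pieces of diameter at most $L$. Then for each component of $F$ the union of its pieces is the vertex set of a $(d,3L)$-injective subtree of $X$.
\end{lem}

\begin{proof}
We may assume that $F$ is a tree. Colour its nodes properly black and white. The black pieces are disjoint, and we choose a spanning tree in each. For a white node $t$ let $U_t$ be the union of $P_t$ and the adjacent black pieces. This set is connected, so the trees in its black pieces extend to a spanning tree $T_t$ of $U_t$.

Enumerate the white nodes by increasing distance from a white root. Each $U_t$ after the first meets the union of its predecessors in exactly one black piece, on which the trees agree. Hence $\bigcup_tT_t$ is a tree. Two of its vertices at distance at most $d$ lie in equal or adjacent pieces. So they lie in a common set $U_t$, which has diameter at most $3L$.
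\end{proof}

\section{The construction of a forest with infinite components}

The next lemma follows from the theorem of Aharoni and Berger \cite{ab} on the intersection of a matroid and a simplicial complex. We give a direct proof along the lines of Haxell \cite{haxell}. A \emph{conflict relation} is a reflexive and symmetric relation. A set is \emph{conflict-free} if no two distinct elements of it are in conflict.

\begin{lem}
Let $M$ be a finite multigraph with a conflict relation on its edges, in which each edge is in conflict with at most $\Delta$ edges, $\Delta\ge1$. If $M$ is $4\Delta$-edge-connected, then it has a conflict-free spanning tree.
\end{lem}

\begin{proof}
Suppose not. We consider sequences $(I;e_1,\dots,e_t)$, where $I$ is a conflict-free forest on $V(M)$ with the largest possible number of edges, and the $e_i$ are edges of $M$. Let $Y_i$ be the set of edges of $I$ in conflict with $e_i$, and let $I_i=I\setminus(Y_1\cup\dots\cup Y_{i-1})$. We call the sequence \emph{admissible} if every $e_i$ joins two components of $I_i$ and is in conflict with no element of
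$$\{e_1,\dots,e_{i-1}\}\cup Y_1\cup\dots\cup Y_{i-1}.$$
The sets $Y_i$ are then disjoint. We call it \emph{complete} if moreover $Y_t$ is empty and the earlier $Y_i$ are not.

An admissible sequence in which no $Y_i$ is empty can be extended, also if $t=0$. Indeed, put $y=\sum_i|Y_i|\ge t$. The forest $I_{t+1}$ has at least $y+2$ components, so at least $2\Delta(y+2)$ edges run between them. At most $(t+y)\Delta\le2\Delta y$ of these are excluded by conflicts. As the $Y_i$ are disjoint, repeated extension leads to a complete sequence.

Choose a complete sequence for which $(|Y_1|,\dots,|Y_t|)$ is lexicographically least. Then $e_t\notin I$, and $I+e_t$ is conflict-free, so it contains a cycle. Since $e_t$ joins two components of $I_t$, this cycle meets some $Y_j$ with $j<t$. Take the least such $j$ and an edge $f\in Y_j$ on the cycle. Then $I'=I+e_t-f$ is a conflict-free forest of the same size as $I$. For $i\le j$ the cycle lies in $I_i+e_t$, so $I_i+e_t-f$ has the same components as $I_i$. Moreover $e_t$ is not in conflict with $e_i$. Hence $(I';e_1,\dots,e_j)$ is admissible, with the sets $Y_1,\dots,Y_{j-1},Y_j\setminus\{f\}$. It is complete or extends to a complete sequence, which contradicts our choice.
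\end{proof}

For Lemmas 5 and 6 we fix $w$ and assume that $G$ is not virtually nilpotent. By Gromov's theorem \cite{gromov} the growth of $G$ is not polynomial, so there are arbitrarily large integers $r$ with
$$\beta:=|B(1,r)|\ge r^{100}.$$
We take such an $r$, sufficiently large in terms of $k$ and $w$. The letter $C$ stands for constants that depend only on $k$ and $w$.

For $g\in B(1,r)$ let $\gamma(g)$ be the geodesic from $1$ to $g$ in a fixed breadth-first search tree. Put
$$\mu(v)=\frac{|\{g\in B(1,r)\mid v\in\gamma(g)\}|}{\beta}\qquad\text{and}\qquad H=\{v\mid\mu(v)\ge r^{-5}\}.$$
The function $\mu$ does not increase along any $\gamma(g)$, and $\sum_v\mu(v)\le r+1$. So $H$ is a connected subset of $B(1,r)$ which contains $1$ and has at most $2r^6$ elements. It is the region in which the geodesics $\gamma(g)$ are crowded. Finally let $K=r^{-13}\beta$.

\begin{lem}
There is a set $A\subset G$ such that
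\begin{enumerate}
\item[(A1)] $\dist(xH,yH)>3w+2$ for all distinct $x,y\in A$,
\item[(A2)] $K/4\le|A\cap B(v,r)|\le2K$ for every vertex $v$,
\item[(A3)] $\sum_{x\in A}\mu(x^{-1}v)\le r^{-3}$ for every vertex $v\notin AH$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $W=\{g\mid\dist(H,gH)\le3w+2\}$ is symmetric, lies in $B(1,3r)$ and has at most $Cr^{12}$ elements. Let $A_0$ contain each vertex independently with probability $r^{-13}$, and let
$$A=\{x\in A_0\mid xW\cap A_0=\{x\}\}.$$
Then (A1) holds. As $r^{-13}|W|\le1/2$, the expectation of $|A\cap B(v,r)|$ lies between $K/2$ and $K$. This random variable depends on at most $\beta|W|$ of the independent choices, and each of them affects it by at most $|W|$. By the bounded differences inequality \cite{mcd}, it deviates from its mean by more than $K/4$ with probability at most
$$2\exp\Bigl(-\frac{K^2}{8\beta|W|^3}\Bigr)\le2\exp(-r^{38}/C)\le e^{-r^2}.$$

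Next, let $S_v$ be the sum of $r^5\mu(x^{-1}v)$ over all $x\in A_0$ with $v\notin xH$. It is a sum of independent variables with values in $[0,1]$, and its mean is at most $r^{-8}(r+1)\le1$. Hence the mean of $\exp(S_v)$ is at most $e^{e-1}$, and $S_v>r^2$ has probability at most $6e^{-r^2}$.

Call $v$ bad if (A2) fails at $v$ or $S_v>r^2$. This event has probability at most $7e^{-r^2}$ and is determined by $A_0\cap B(v,4r)$. It is therefore mutually independent of all but at most $(k+1)^{8r}$ of the other such events. For large $r$ the Lov\'asz Local Lemma \cite{as} shows that any finitely many of them can be avoided simultaneously. By compactness of $\{0,1\}^G$ all of them can be avoided, and then (A2) and (A3) hold.
\end{proof}

A \emph{route} is a quadruple $(x,z,z',y)$ in which $z$ and $z'$ are adjacent, $x\in A\cap B(z,r)$ and $y\in A\cap B(z',r)$. We regard it as the walk that goes from $x$ to $z$ along $x\gamma(x^{-1}z)$, steps to $z'$, and follows $y\gamma(y^{-1}z')$ backwards to $y$. Its length is at most $2r+1$.

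\begin{lem}
A vertex outside $AH$ lies on at most $4kK\beta r^{-3}$ routes. For every finite non-empty $U\subset A$ there are at least $K\beta/16$ routes from $U$ to $A\setminus U$.
\end{lem}

\begin{proof}
The number of pairs $(x,z)$ with $x\in A$, $z\in B(x,r)$ and $v\in x\gamma(x^{-1}z)$ is $\beta\sum_{x\in A}\mu(x^{-1}v)$. Each of them extends to at most $2kK$ routes, and the second half of a route is counted in the same way. So the first statement follows from (A3).

Let $Y$ be the finite set of all $z$ for which more than half of $A\cap B(z,r)$ lies in $U$. By (A2), the ball $B(z,r)$ contains at least $K/8$ elements of $U$ if $z\in Y$, and at least $K/8$ elements of $A\setminus U$ if $z\notin Y$.

Suppose first that $|Y|\le\beta/(2k)$, and fix $x\in U$. At least $\beta/2$ vertices $z\in B(x,r)$ have no neighbour in $Y$. Each of them gives at least $K/8$ routes from $x$ to $A\setminus U$, as required.

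If $|Y|>\beta/(2k)$, we use the isoperimetric argument of Coulhon and Saloff-Coste \cite{csc}. Put $j=\lceil2|Y|/\beta\rceil\le2(k+1)|Y|/\beta$. The ball $B(1,3jr)$ contains $j$ disjoint balls of radius $r$, centred on a geodesic, so it has at least $2|Y|$ elements. By averaging, it contains an element $g$ such that $zg\notin Y$ for at least half of all $z\in Y$. Reading a fixed shortest word for $g$ from such a vertex $z$, we cross an edge from $Y$ to its complement. The edge and its position in the word determine $z$. Hence the number of edges leaving $Y$ is at least
$$\frac{|Y|}{6jr}\ge\frac{\beta}{12(k+1)r}.$$
Each of them is the middle edge of at least $(K/8)^2$ routes from $U$ to $A\setminus U$. Since $K\ge r^{87}$, this is more than we need.
\end{proof}

\begin{thm}
For every $w$, every Cayley graph of an infinite finitely generated group contains a $w$-model of a forest all of whose components are infinite.
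\end{thm}

\begin{proof}
Suppose first that $G$ has a nilpotent subgroup $N$ of finite index. The centre of $N$ contains an element $z$ of infinite order. Choose a maximal family of cosets $g\langle z\rangle$, $g\in N$, that are pairwise more than $w+2|z|$ apart. The group $\langle z\rangle$ acts on the left by isometries and is transitive on every coset $g\langle z\rangle$ in $N$. So each element of $N$ is within distance $w+2|z|$ of a chosen coset. Let $\gamma$ be a geodesic from $1$ to $z$, and take $q$ such that $|z^j|>w+2|z|$ whenever $|j|\ge q$. For one representative $g$ of each chosen coset and for $i\in\mathbb Z$ put
$$P_{g,i}=\bigcup_{iq\le j<(i+1)q}gz^j\gamma .$$
These sets form a $w$-model of a disjoint union of double rays.

Now suppose that $G$ is not virtually nilpotent, and use the notation above. For $x\in A$ let the \emph{zone} $Z_x$ consist of the vertices within distance $w+1$ of $xH$. By (A1), distinct zones are more than $w$ apart. A \emph{link} is a subwalk of a route that runs from one zone to a different zone and has no inner vertex in any zone. Every vertex of a link has distance at least $w+1$ from $AH$.

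Let $M$ be the locally finite multigraph on $A$ that has an edge $xy$ for each link between $Z_x$ and $Z_y$, where links from different routes count as different edges. A route from $U$ to $A\setminus U$ contains a link from a zone of $U$ to a zone of $A\setminus U$. By Lemma 6, at least $K\beta/16$ edges of $M$ leave each finite non-empty set $U\subset A$.

Two links are in conflict if their distance is at most $2w+1$. At most $Cr$ vertices lie within this distance of a given link. Each of those outside $AH$ lies on at most $4kK\beta r^{-3}$ routes, and each route has at most $2r+1$ links. So a link is in conflict with at most $\Delta=CK\beta/r$ links, and $4\Delta\le K\beta/16$ for large $r$.

Exhaust $A$ by finite sets $A_n$. Identify $A\setminus A_n$ to a single vertex of $M$ and delete loops. By Lemma 4 the resulting finite multigraph has a conflict-free spanning tree. A subsequence of these trees converges edge by edge to a conflict-free forest $F$ on $A$. Only finitely many edges of $M$ leave a given finite non-empty set $U$, and almost all of the trees contain one of them. So $F$ contains one of them, and all components of $F$ are infinite.

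We obtain a model of the forest that arises from $F$ by subdividing every edge once. For an edge $e$ of $F$ let $P_e$ be the vertex set of the link. For $x\in A$ let $P_x$ consist of $xH$ and, for every edge $e$ of $F$ at $x$, a geodesic of length $w+1$ from $xH$ to the endpoint of that link in $Z_x$. Conditions (M1) and (M2) are clear, since $A$ is $r$-dense by (A2). The pieces $P_x$ lie in different zones, and the pieces $P_e$ are pairwise more than $2w+1$ apart. Finally let $e$ not be incident with $x$. Then $\dist(P_e,xH)>w$, and every other vertex of $P_x$ is within distance $w+1$ of a piece $P_f$ with $f\ne e$. Thus $\dist(P_e,P_x)>w$, which proves (M3).
\end{proof}

\begin{cor}
For every $d$ there are $D$ and a family of infinite $(d,D)$-injective subtrees of $X$ which are pairwise more than $d$ apart and whose union is dense.
\end{cor}

\begin{proof}
Apply Lemma 3 to the model of Theorem 2.
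\end{proof}

\section{Thin detours}

\begin{defn}
A \emph{$(w,\ell)$-chain} from $x$ to $y$ is a sequence $Q_1,\dots,Q_n$ of connected sets of diameter at most $\ell$, with $x\in Q_1$ and $y\in Q_n$, in which consecutive members intersect and non-consecutive members are more than $w$ apart.

We say that $X$ has \emph{thin detours} if for every $w$ there is an $\ell$ with the following property. For every finite set $B$ there is a finite set $B'$ such that any two vertices outside $B'$ are joined by a $(w,\ell)$-chain that avoids $B$.
\end{defn}

The point is that $\ell$ does not depend on $B$.

\begin{lem}
\mbox{}
\begin{enumerate}
\item Suppose that in a finite walk every subwalk whose endpoints have distance at most $w$ has diameter at most $D$. Then the walk can be cut into a $(w,D+1)$-chain.
\item Given $(2w,\ell)$-chains from $x$ to $y$ and from $y$ to $z$, there is a $(w,2\ell+w)$-chain from $x$ to $z$ which lies within distance $w$ of their union.
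\end{enumerate}
\end{lem}

\begin{proof}
For (1), cut the walk into consecutive subwalks of diameter $D+1$, the last one possibly smaller. Between two non-consecutive ones lies a whole subwalk of diameter $D+1$, so they are more than $w$ apart.

For (2), let $Q_i$ be the first member of the first chain that has distance at most $w$ from the second chain. Let $Q'_j$ be the last member of the second chain that has distance at most $w$ from $Q_i$. Let $Q$ be the union of $Q_i$, $Q'_j$ and a shortest path between them. Every vertex of this path is within distance $w$ of both $Q_i$ and $Q'_j$. Hence $Q_1,\dots,Q_{i-1},Q,Q'_{j+1},\dots$ is as required.
\end{proof}

For $0<\lambda<1$ give an edge at distance $n$ from the identity the length $\lambda^n$. The completion of $X$ in the resulting path metric is compact, and the points that are added form a \emph{Floyd boundary} of $X$, see \cite{floyd}. We say that $X$ has \emph{trivial Floyd boundaries} if this boundary is a single point for every $\lambda$. The next proof uses that Floyd geodesics are locally almost geodesic when $\lambda$ is close to $1$, an idea that appears in \cite{gerpot}.

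\begin{lem}
If $X$ has trivial Floyd boundaries, then it has thin detours.
\end{lem}

\begin{proof}
Given $w$, choose $\lambda<1$ with $\lambda^{4(w+1)}\ge1/2$. Let $B\subset B(1,n)$. By assumption, any two vertices $x,y$ outside a suitable finite set are joined by a path whose vertices $v$ satisfy $\sum_v\lambda^{|v|}<\lambda^n$. Give each vertex the weight $f(v)=\max\{\lambda^{|v|},\eta\}$, where $\eta>0$ is so small that this path still has total weight less than $\lambda^n$. As $\eta>0$, there is a path $\pi$ of least weight from $x$ to $y$. It avoids $B$.

Consider a subpath of $\pi$ from $u$ to $v$ with $\dist(u,v)\le w$. Weights of adjacent vertices differ by a factor of at most $1/\lambda$. So a geodesic from $u$ to $v$ has weight at most $2(w+1)f(u)$, while a path that starts at $u$ and has more than $4(w+1)$ vertices has larger weight. Hence the subpath has at most $4(w+1)$ vertices, and Lemma 7 (1) applies.
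\end{proof}

\begin{lem}
If $G$ is hyperbolic and has one end, then $X$ has thin detours.
\end{lem}

\begin{proof}
Equip the Gromov boundary $\partial X$ with a visual metric based at $1$. It is complete, doubling and linearly connected \cite{bk}. By a theorem of Tukia \cite{tukia}, in the form proved by Mackay \cite{mackay}, any two distinct points of such a space are the endpoints of a quasi-arc with a uniform constant. This means that the diameter of every subarc is at most that constant times the distance of its endpoints.

Choose a geodesic ray from $1$ to each $\zeta\in\partial X$. Fix $n$ and let $p(\zeta)$ be the vertex of level $n$ on this ray. Up to an additive constant that is independent of $n$, the distance between $p(\zeta)$ and $p(\zeta')$ equals $2\max\{0,n-(\zeta|\zeta')\}$, where $(\zeta|\zeta')$ is the Gromov product. Subdivide a quasi-arc from $\xi$ to $\xi'$ finely and apply $p$. We obtain vertices $p(\xi)=p_0,\dots,p_m=p(\xi')$ of level $n$ with
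$$\dist(p_i,p_{i+1})\le c\quad\text{and}\quad\dist(p_h,p_i)\le\dist(p_h,p_j)+c\quad\text{for }h\le i\le j,$$
where $c$ depends only on $X$. If $\xi=\xi'$ we take $m=0$. Join consecutive vertices $p_i$ by geodesics. In the resulting walk, a subwalk whose endpoints have distance at most $s$ has diameter at most $2s+8c$.

After enlarging $c$, every vertex of $X$ is within distance $c$ of one of the chosen rays. Let $x$ and $y$ have level at least $n+c$, and let them be within distance $c$ of the rays to $\xi$ and $\xi'$, respectively. Go from $x$ to the first ray by a geodesic, along this ray to $p(\xi)$, by the above walk to $p(\xi')$, and by two further geodesics to $y$. These five walks stay at levels at least $n-c$. By Lemma 7 (1), each can be cut into a $(16w,32w+8c+1)$-chain. Four applications of Lemma 7 (2) give a $(w,\ell)$-chain from $x$ to $y$ at levels at least $n-c-15w$, where $\ell$ depends only on $w$ and $c$. For large $n$ it avoids any given finite set.
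\end{proof}

\section{Trees in groups with one end}

We now join the components of the forest, one pair at a time and further and further out. The forest is chosen so sparse that a member of a chain can come near it in only one place.

\begin{thm}
If $X$ has thin detours, then it has an asymptotic spanning tree.
\end{thm}

\begin{proof}
Given $d$, let $\ell$ be the constant of Definition 2 for $2d$, and put $w=2\ell+3d$. By Theorem 2 there is a $w$-model of a forest with infinite components. Let $L$ bound the diameters of its pieces, and let $v_0,v_1,\dots$ enumerate the vertices in their union. Starting from this model we construct a sequence of $d$-models of forests with infinite components. In each step finitely many pieces are merged or added, and after step $n$ the vertices $v_0$ and $v_n$ belong to the same component. We call a piece \emph{old} if it is an unchanged piece of the first model, and \emph{new} otherwise. The \emph{star} of a node consists of the node and its neighbours.

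Suppose that before step $n$ the vertices $v_0$ and $v_n$ belong to different components $F'$ and $F''$. Let $B$ be the finite set of vertices within distance $L+w$ of a new piece. Both components cover infinite sets. So there is a $(2d,\ell)$-chain $Q_1,\dots,Q_N$ that avoids $B$ and runs from a piece of $F'$ to a piece of $F''$.

Call an index $j$ \emph{close} if $Q_j$ has distance at most $d$ from some piece $P_{s(j)}$ of the current model. Then all pieces in the star of $s(j)$ are old. Let $Q_j^+$ be the union of $Q_j$ and a shortest path from $Q_j$ to $P_{s(j)}$. This set lies within distance $\ell+d$ of $P_{s(j)}$. By the choice of $w$ and $B$,
\begin{equation}\label{far}
\dist(Q_j^+,P_t)>\ell+2d\quad\text{for every node $t$ outside the star of $s(j)$.}
\end{equation}
In particular $j$ is close to only one component, and two consecutive indices cannot be close to different components.

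Put $F_0=F'$. If $F_a$ has been defined and differs from $F''$, let $j_a$ be the last index close to $F_a$. Let $i_{a+1}$ be the next close index, and let $F_{a+1}$ be the component to which it is close. Since $N$ is close to $F''$, we obtain distinct components $F_0,\dots,F_m=F''$ and \emph{marked} indices
$$j_0<i_1\le j_1<i_2\le\dots\le j_{m-1}<i_m,\qquad i_{a+1}\ge j_a+2.$$
We add the sets $Q_i$ with $j_a<i<i_{a+1}$ as new pieces. For every marked $j$ we merge $Q_j^+$ and the pieces in the star of $s(j)$ into one new piece. Each component contains at most two of these stars. If they share a node, we merge the two resulting pieces as well. On the level of the forest we have contracted finite subtrees and joined $F_a$ to $F_{a+1}$ by a path for each $a$. So we have a forest again.

Condition (M2) is clear. Contraction preserves (M3), so only the added sets need checking. An added member $Q_i$ is more than $d$ away from all previous pieces, because $i$ is not close. It is more than $d$ away from $Q_j$ and from $Q_j^+$ if $|i-j|\ge2$. By \eqref{far}, a set $Q_j^+$ is more than $d$ away from all previous pieces outside its star, and from every $Q_{j'}^+$ whose star is disjoint from its own. Hence we have a $d$-model. The new pieces have diameter at most $6L+2(\ell+d)$.

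New pieces are never changed again, so the process has a limit. The limit is a $d$-model of a graph without cycles, since a cycle would be present after finitely many steps. The union of its pieces is connected, so by (M3) the graph is a tree. Lemma 3 now gives a dense $(d,D)$-injective subtree of $X$.
\end{proof}

\begin{cor}
Every Cayley graph of an infinite finitely generated group $G$ has an asymptotic spanning tree in each of the following cases:
\begin{enumerate}
\item $G$ has no free subgroup of rank two, for instance because it is amenable,
\item $G$ is not acylindrically hyperbolic,
\item $G$ is hyperbolic and has one end.
\end{enumerate}
\end{cor}

\begin{proof}
Case (3) follows from Lemma 9 and Theorem 3. Karlsson \cite{karlsson} showed that if a Floyd boundary has at least three points, then $G$ acts on it as a non-elementary convergence group and contains a free subgroup of rank two. Such a group is acylindrically hyperbolic by Sun \cite{sun}. So in cases (1) and (2) all Floyd boundaries have at most two points. They map onto the space of ends, so $X$ has at most two ends. If it has two, then $G$ is virtually cyclic and Lemma 2 applies.

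Suppose that $X$ has one end. A Floyd boundary with two points would split the vertices into two infinite sets, according to the nearer boundary point, with only finitely many edges between them. Hence the Floyd boundaries are trivial, and Lemma 8 and Theorem 3 apply.
\end{proof}

Together with Theorem 1 this decides the question for all infinite hyperbolic groups: they have asymptotic spanning trees exactly when they are one-ended or virtually free. To obtain the same statement for all infinite finitely generated groups, it would suffice to show that every one-ended Cayley graph has thin detours. We have not been able to do so.

\section{Graphs whose cycle space is generated by squares}

Following \cite{georg}, a sequence of graphs is \emph{asymptotically $2$-connected} if for every $d$ there is a $D$ with the following property. Whenever a set $S$ of diameter at most $d$ is deleted from a member of the sequence, all but at most one of the components lie within distance $D$ of $S$. Problem 1.14 of \cite{georg} concerns such sequences whose cycle spaces are generated by cycles of bounded length. It asks whether they have asymptotic spanning trees, and whether they are asymptotically hamiltonian. The latter property requires in particular that all members have $R$-dense cycles for one value of $R$.

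\begin{thm}
There is an asymptotically $2$-connected sequence of finite graphs $X_n$, with cycle spaces generated by $4$-cycles, that has no asymptotic spanning tree. Moreover, for every $R$ only finitely many $X_n$ have an $R$-dense cycle.
\end{thm}

\begin{proof}
Let the \emph{base} be the square grid on $\{-2n-1,\dots,2n+1\}^2$. For each path $\gamma$ of length $n$ in the base attach a \emph{flap}, the grid $\gamma\times\{0,\dots,n\}$, by identifying $\gamma\times\{0\}$ with $\gamma$. This is $X_n$. Filling in the squares of all these grids gives a contractible complex, so they generate the cycle space. Neither the projection onto the base nor the height in the flaps increases distances.

A set $S$ of diameter at most $d$ therefore meets each of the grids in at most $s=(2d+1)^3$ vertices. Let $n\ge2s^2$. In each grid the rows and columns that miss $S$ form a connected set, which omits at most $s^2$ vertices. The set obtained in a flap meets the one obtained in the base, since the two grids share $n+1$ vertices. So all these sets lie in one component of $X_n-S$. Every other component lies within distance $s^2$ of $S$. The finitely many $X_n$ with $n<2s^2$ have bounded diameter, so the sequence is asymptotically $2$-connected.

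Let $T$ be an $R$-dense $(2,D)$-injective subtree of $X_n$, where $n>R+D$. It contains a vertex of positive height in every flap, so it meets every path of length $n$ in the base. In particular it meets every path that crosses the annulus $n+1\le\|x\|_\infty\le2n+1$. By planar duality, the annulus contains a cyclic sequence of vertices of $T$ that winds once around the origin and in which consecutive vertices have distance at most $2$. Join consecutive vertices by their paths in $T$ and project to the base. These paths have diameter less than $n$, so the resulting closed walk avoids the origin and still winds around it once. But a closed walk in a tree traverses each edge equally often in both directions, and so its projection has winding number zero. This is a contradiction.

Finally, for $n>R$ an $R$-dense cycle contains an edge from the base into each flap. It has at most $2(4n+3)^2$ such edges, while there are at least $2^n$ flaps.
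\end{proof}

\end{document}
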